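# Linear equations generate a dense set of hyperkähler metrics without Killing fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malykh, Nutku and Sheftel obtained special solutions of the complex Monge–Ampère equation from exponential solutions of a linear system. Their system is a reduction of level two of the generalized Legendre transform. We prove that finite exponential sums of higher level approximate *every* local solution, on a fixed ball and exponentially fast, by solutions with no local Killing field. The approximants can instead be taken real algebraic. We determine exactly which sums in a large class, including all finite Malykh–Nutku–Sheftel sums, give metrics with a Killing field. We also show that no metric of any level is locally isometric to a K3 surface.

## 1. Results

A four-dimensional hyperkähler metric is locally the Kähler metric of a strictly plurisubharmonic solution of
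$$K_{z\bar z}K_{u\bar u}-K_{z\bar u}K_{u\bar z}=1. \tag{1}$$

For a function of $\lambda$, put $f^*(\lambda)=\overline{f(-1/\bar\lambda)}$. For a Laurent polynomial $f$, let $\langle f\rangle$ be its constant term, and let its *width* be the largest absolute value of an exponent.

For $k\ge2$, let $V_k$ be the real vector space of Laurent polynomials $\eta=\sum_{|m|\le k}\eta_m\lambda^m$ with $\eta^*=\eta$, that is, $\eta_{-m}=(-1)^m\bar\eta_m$. Write $F_m=\partial F/\partial\eta_m$. A smooth real function $F$ on an open subset of $V_k$ is *admissible of level $k$* if it solves the linear system
$$F_{a+1,b}=F_{a,b+1}\qquad(-k\le a,b<k). \tag{2}$$
For example, $\operatorname{Re}f(\eta(\lambda_0))$ is admissible for holomorphic $f$ and $\lambda_0\in\mathbb C^*$.

A point is *regular* if $F_m=0$ for $|m|\le k-2$ and the matrix $(F_{ab})_{|a|,|b|<k}$ is invertible. The regular points form a four-manifold $M_F$ with local coordinates $z=\eta_{-k}$, $u=F_{1-k}$. The generalized Legendre transform of Lindström and Roček [LR1] is
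$$K_F=F-2\operatorname{Re}(u\,\eta_{1-k}).$$
It solves (1). Replacing $F$ by $-F$ changes the sign of the metric, so we always take the metric positive.

### Previous results

- Malykh, Nutku and Sheftel [MNS1] constructed solutions of (1) from sums of exponentials. They asserted that every sum with at least two terms gives a metric without Killing fields, and asked whether these metrics occur on K3 [MNS2].
- Non-invariance results for related exponential solutions of other heavenly equations are in [MNS3]. Further special solutions of (1), depending on constants or on functions of one complex variable, are in [SM, S].
- The metrics $M_F$ are characterized by the existence of a Killing spinor [B, DM, LR2]. Bielawski notes that they usually have no Killing fields. The construction gives the complete $D_k$ instantons [CH]. At each level it depends only on functions of two variables, whereas the general solution of (1) depends on two functions of three variables.
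- Every hyperkähler metric has a local description by a generating function, but that description requires eliminating infinitely many variables [LR2].

I know of no earlier density theorem for these solutions, even for finite jets, and no earlier exact criterion for their Killing fields. For jet density in certain integrable systems in two independent variables, see [QS].

### New results

**Theorem A (density).** *Let $K$ be a smooth strictly plurisubharmonic solution of (1) near $0$. After a change of coordinates in $SL_2(\mathbb C)$ and subtraction of a pluriharmonic function, there are a ball $B$ about $0$ and constants $C_0,C_1,\dots$ with the following property. For every $r\ge4$ there is an admissible $F$ of level $2r$ such that:*

1. *$K_F$ is defined and strictly plurisubharmonic on $B$;*
2. *$K_F$ and $K$ have the same $r$-jet at $0$, and $\|K_F-K\|_{C^m(B)}\le C_m2^{-r}$ for all $m$;*
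3. *the metric of $K_F$ has no nonzero Killing field on any open subset of $B$.*

*One can take $F$ to be a finite sum of exponentials of linear forms. Alternatively, one can take $F$ to be a polynomial of degree at most $r+20$, and then $K_F$ is real algebraic.*

*The linear growth of the level is optimal: realizing all $r$-jets requires level at least $r/3-O(1)$.*

**Theorem B (exact criterion).** *Let*
$$F=L+\sum_{j=1}^N f_j(\eta(\lambda_j))$$
*be real on $V_k$. Here $L$ is affine, each $f_j$ is entire and not a polynomial, and the $\lambda_j\in\mathbb C^*$ are distinct and form a set invariant under $\lambda\mapsto-1/\bar\lambda$.*

*If $N>2k$, no open subset of $M_F$ has a nonzero Killing field. If $N\le2k$, then $M_F$ has a nowhere vanishing triholomorphic Killing field.*

For [MNS1], this says that a finite sum gives no Killing field exactly when it contains at least three conjugate pairs of exponentials. In particular, their two-term assertion needs correction (§2).

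**Theorem C.** *No nonempty open subset of a Ricci-flat Kähler K3 surface is isometric to an open subset of any $M_F$.*

This answers the question of [MNS2] negatively. The proof uses standard tools. Together, Theorems A and C show that K3 metrics are locally limits of these metrics but never belong to the family.

**Theorem D (all dimensions).** *Every finite jet of a hyperkähler metric of dimension $4n$ is the jet of a real algebraic hyperkähler metric without local Killing fields, obtained by the generalized Legendre transform from a polynomial.*

The approximation results are local and make no claim of completeness. At higher levels, $K_F$ is defined by finitely many stationarity equations, which we solve by iteration. Convergence on a fixed ball is proved only in dimension four.

## 2. The Legendre transform

Given a potential $K$, put
$$\omega=\omega(\lambda)=\lambda^{-1}dz\wedge du+\partial\bar\partial K+\lambda\,d\bar z\wedge d\bar u .$$
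The operator $d$ never acts on $\lambda$. We have $\omega^*=-\omega$, and (1) is equivalent to $\omega\wedge\omega=0$. In that case the three coefficients of $\omega$ determine the metric and span the complex parallel self-dual forms [HKLR].

We verify the construction of [LR1] in the form we need. By (2), at each point there is a linear functional $T$ on Laurent polynomials in $t$ of width at most $2k$ with $T(t^{a+b})=F_{ab}$. Regard tangent vectors to $M_F$ as Laurent polynomials $\alpha(t)$, and put
$$\alpha^\flat(t)=\frac{\alpha(t)-\alpha(\lambda)}{t-\lambda}.$$

**Lemma 1.** *On $M_F$ we have $\omega=d\eta(\lambda)\wedge\theta$, where $\theta(\alpha)=\lambda T(\alpha^\flat)$. In particular, $K_F$ solves (1).*

*Proof.* Differentiating the definition of $K_F$ gives
$$\partial K_F=F_{-k}\,dz-\eta_{1-k}\,du. \tag{3}$$
Since $\partial\bar\partial K=-d\partial K$, $\bar z=(-1)^k\eta_k$ and $\bar u=(-1)^{k-1}F_{k-1}$, we obtain
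$$\omega=d\eta_{-k}\wedge dF_{-k}+(d\eta_{1-k}+\lambda^{-1}d\eta_{-k})\wedge dF_{1-k}-\lambda\,d\eta_k\wedge dF_{k-1}. \tag{4}$$

The exponents of $\alpha^\flat$ lie in $[-k,k-1]$, and
$$-\lambda\alpha^\flat_{-k}=\alpha_{-k},\qquad -\lambda\alpha^\flat_{1-k}=\alpha_{1-k}+\lambda^{-1}\alpha_{-k},\qquad \alpha^\flat_{k-1}=\alpha_k .$$
For a tangent vector $\beta$, the number $T(t^m\beta)=dF_m(\beta)$ vanishes when $|m|\le k-2$. Hence (4) reads
$$\omega(\alpha,\beta)=\lambda T(\alpha\beta^\flat-\alpha^\flat\beta)=\lambda\alpha(\lambda)T(\beta^\flat)-\lambda\beta(\lambda)T(\alpha^\flat).\qquad\square$$

By (3) and the implicit function theorem, for $r\ge2$ the $r$-jet of $K_F$ depends smoothly on the regular point and the $r$-jet of $F$ there, and on nothing else.

### The Malykh–Nutku–Sheftel family has level two

The system of [MNS1, §7] for a real function $v(p,\bar p,z^2,\bar z^2)$ is
$$v_{p\bar p}+v=0,\qquad v_{pp}+v=i(v_2-\nu v_p),\qquad v_{p\bar2}+\nu v=i(v_p-v_{\bar p}),$$
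$$v_{2\bar2}+\nu^2v=i\,[v_2-v_{\bar2}+\nu(v_p-v_{\bar p})].$$
Their Kähler potential is the Legendre transform in $p,\bar p$ of $\psi=-\log v$, with $z^1=-\psi_p$. Where $v<0$, replace $v$ by $-v$.

Take $k=2$ and set
$$z=\eta_{-2}=-iz^2,\quad \eta_{-1}=p+\nu z^2,\quad G=e^{\eta_0-z-\bar z}v,\quad F=1+\eta_0-G.$$
The four equations become, successively,
$$G_{-1,1}=G,\qquad G_{-1,-1}=G_{-2},\qquad G_{-1,2}=G_1,\qquad G_{-2,2}=G.$$
Since $G_0=G$, these and their conjugates are exactly (2).

The constraint $F_0=0$ gives $F=\eta_0=\psi+z+\bar z$. Thus $u=-z^1$, and $K_F$ is their potential plus the pluriharmonic function $2\operatorname{Re}(z+\nu z^1z^2)$. Regularity is their condition $\psi_{pp}\psi_{\bar p\bar p}\ne\psi_{p\bar p}^2$.

Their finite sums are $G=\sum_{j=1}^Nc_je^{\eta(\lambda_j)}$ with $c_j\neq0$ and $N$ even. For $N\ge4$, regularity holds on a dense subset of $\{v>0\}$. Indeed, by Cauchy–Binet,
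$$\det(G_{ab})_{|a|,|b|\le1}=\sum_{|J|=3}\kappa_J\exp\sum_{j\in J}\eta(\lambda_j),\qquad\kappa_J\ne0,$$
and one term dominates along any ray in $V_2\otimes\mathbb C$ on which the numbers $\operatorname{Re}\eta(\lambda_j)$ are distinct.

Each term of the series in [MNS1] carries two complex amplitudes, one for each of two conjugate pairs. A two-term sum with one amplitude equal to zero in each term has $N=4$. By Theorem B it has a Killing field.

## 3. Proofs of Theorems B and C

On a small ball, let $\mathcal A$ be the algebra of Laurent polynomials $f$ in $\lambda$ with complex-valued real-analytic coefficients and $df\wedge\omega=0$. Let $\mathcal A_m$ consist of those with exponents in $[0,m]$.

**Lemma 2.**

(a) *For $K=|z|^2+|u|^2$, a nonzero element of $\mathcal A_m$ that is homogeneous of degree $d$ in $(z,u,\bar z,\bar u)$ has $d\le m$.*

(b) *For any strictly plurisubharmonic solution of (1), any three elements of $\mathcal A$ are algebraically dependent over $\mathbb C[\lambda]$.*

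*Proof.* (a) Here $\lambda\omega=d(z-\lambda\bar u)\wedge d(u+\lambda\bar z)$. Treating barred variables as independent, we get
$$f=P(z-\lambda\bar u,\;u+\lambda\bar z,\;\lambda),\qquad P=f|_{\bar z=\bar u=0}\ne0.$$
Setting $z=u=0$ gives $\lambda^dP(-\bar u,\bar z,\lambda)$, so $d\le m$. This also shows that the homogeneous solutions of degree $d$ span a space of dimension at most $(d+1)(m+1)$.

(b) We use Siegel's counting argument. Normalize the complex Hessian of $K$ to be the identity at one point. The leading Taylor term there of an element of $\mathcal A_m$ solves the flat equation. Filtering by order of vanishing gives $\dim\mathcal A_m\le(m+1)^3$.

Given $f_1,f_2,f_3\in\mathcal A$, the $(s+1)^4$ monomials in $\lambda,f_1,f_2,f_3$ with all exponents at most $s$ lie in $\lambda^{-Cs}\mathcal A_{2Cs}$ for a fixed integer $C$. They are linearly dependent for large $s$. $\square$

### Proof of Theorem B

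If $N\le2k$, some nonzero element of $V_k$ vanishes at all the $\lambda_j$, since this imposes $N$ real conditions. Translation by it changes $F$ by a constant. It therefore preserves $M_F$ and the form (4).

Now let $N>2k$, and work on a small ball. Define
$$\Pi=\prod_j(\lambda_j-\lambda),\qquad \zeta=\lambda\,\Pi\sum_j\frac{f_j'(\eta(\lambda_j))}{\lambda_j-\lambda}.$$
Here $T(\phi)=\sum_jf_j''(\eta(\lambda_j))\,\phi(\lambda_j)$, so Lemma 1 gives
$$d\eta\wedge d\zeta=\Pi\,\omega. \tag{5}$$
Thus $\eta,\zeta\in\mathcal A$. Also $\zeta(\lambda_j)=\gamma_jf_j'(\eta(\lambda_j))$ with $\gamma_j\ne0$.

We claim that
$$df(\lambda_j)\wedge d\eta(\lambda_j)=0\quad\text{for every }f\in\mathcal A\text{ and every }j. \tag{6}$$
By Lemma 2 there is a nonzero polynomial relation $P(\lambda,\eta,\zeta,f)=0$. We may assume that $\lambda-\lambda_j$ does not divide $P$.

If (6) failed, the holomorphic extension of $(\eta(\lambda_j),f(\lambda_j))$ would take an open set of values in $\mathbb C^2$. Then
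$$P(\lambda_j,s,\gamma_jf_j'(s),t)=0$$
identically in $s,t$. Taking a suitable coefficient in $t$ shows that $f_j'$ is algebraic. An entire algebraic function is a polynomial, contrary to the hypothesis. This proves (6).

Let $X$ be a Killing field. It is analytic, and it acts on the parallel self-dual forms by an infinitesimal rotation. The algebra $\mathfrak{so}_3(\mathbb C)=\mathfrak{sl}_2(\mathbb C)$ acts on the quadratic polynomial $\lambda\omega$ by the operators $a\partial_\lambda-a'$, where $a$ is a polynomial in $\lambda$ of degree at most two. So, for some such $a$, the derivation $D=\mathcal L_X-a\partial_\lambda$ satisfies
$$D\omega=b\,\omega,\qquad b=a/\lambda-a'.$$

It follows that $D$ preserves $\mathcal A$. Applying $D$ to (5) gives
$$d(D\eta)\wedge d\zeta+d\eta\wedge d(D\zeta)=(b\Pi-a\Pi')\,\omega.$$
The form $d\eta(\lambda_j)$ vanishes nowhere, by Lemma 1. By (6), the left side therefore vanishes at $\lambda_j$, and so $a(\lambda_j)=0$. As $N>2$, we get $a=0$ and $\mathcal L_X\omega=0$.

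Write $\iota_X\omega=d\mu$. Then $\mu\in\mathcal A$, because $\omega\wedge\omega=0$. Contracting $d\eta\wedge\omega=0$ with $X$ gives
$$X(\eta)\,\omega=d\eta\wedge d\mu .$$
By (6), the Laurent polynomial $X(\eta)$ vanishes at all $N>2k$ points $\lambda_j$. Its width is at most $k$, so it is zero. Since $M_F\subset V_k$, this means $X=0$. $\square$

### Proof of Theorem C

We use the following standard fact. For an analytic linear connection over a connected, simply connected analytic manifold, every germ of a parallel section extends globally. It follows from the equality of local and restricted holonomy [KN, Ch. II, §10].

Suppose a ball in a K3 surface $Y$ is isometric to an open subset of $M_F$. The coefficients of $\omega$ extend to parallel forms on $Y$. On the ball, $f=\lambda^k\eta$ has exponents in $[0,m]$, where $m=2k$, and satisfies $df\wedge\omega=0$.

Differentiate this equation covariantly $m$ times. Since $\omega$ is parallel, the result is a linear equation for $\nabla^{m+1}f$. By Lemma 2(a), the corresponding linear map is injective on symmetric tensors at every point of $Y$. By the Ricci identities, $\nabla^{m+1}f$ differs from its symmetrization by terms linear in lower derivatives. Hence $\nabla^{m+1}f$ is a linear function of $(f,\nabla f,\dots,\nabla^mf)$, with analytic coefficients defined on all of $Y$.

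This tuple is therefore parallel for an analytic connection, so it extends to $Y$. By analyticity the extension of $f$ still satisfies $df\wedge\omega=0$. Its constant coefficient is then a holomorphic function on the compact surface $Y$, for the complex structure at $\lambda=0$, and so is constant. But on the ball this coefficient is the coordinate $z$, a contradiction. $\square$

## 4. Removing Killing fields by polynomial perturbations

For even $k$ and $x=(z,u,\bar z,\bar u)$, put
$$\ell_\lambda(x)=\lambda^{-k}z-\lambda^{1-k}\bar u+\lambda^{k-1}u+\lambda^k\bar z .$$
If $F=\frac12\langle\eta^2\rangle+O(|\eta|^3)$, then $0$ is regular and $\eta(\lambda)=\ell_\lambda(x)+O(|x|^2)$ on $M_F$.

The function $K_F$ is a stationary value. Its derivative along a family $F+\tau\,\delta F$ is thus $\delta F$ evaluated at the stationary point. Consequently, for $d\ge3$ and fixed $\lambda$,
$$\delta F=\operatorname{Re}\big(c\,\eta(\lambda)^d\big)\quad\Longrightarrow\quad K_{F+\delta F}-K_F=\operatorname{Re}(c\,\ell_\lambda^d)+O(|x|^{d+1}). \tag{7}$$

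**Lemma 3.** *Let $F$ be an admissible polynomial of this form, and let $r\ge4$. There are arbitrarily small admissible polynomials $\delta F$, with terms only in degrees $r+1,\dots,r+20$, such that the metric of $K_{F+\delta F}$ has no nonzero Killing germ at $0$.*

*Proof.* Let $R$ be the curvature tensor. Let $\mathfrak k_s$ be the space of $(v,A)\in\mathbb R^4\oplus\mathfrak{so}_4$ satisfying, at $0$,
$$\iota_v\nabla^{j+1}R+A\cdot\nabla^jR=0\qquad(0\le j<s).$$
It depends only on the $(s+4)$-jet of the potential. A Killing germ is determined by its value and covariant derivative at $0$, and this pair lies in every $\mathfrak k_s$.

Suppose $0\ne(v,A)\in\mathfrak k_s$. Apply (7) with $d=s+5$. This leaves $\mathfrak k_s$ unchanged. It changes $\nabla^{s+1}R(0)$ by
$$\operatorname{Re}\big(c'\,\ell_\lambda^{\otimes(s+1)}\otimes\beta\otimes\beta\big),\qquad\beta=\partial\ell_\lambda\wedge\bar\partial\ell_\lambda\ne0,$$
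where $c'$ is a fixed nonzero multiple of $c$.

Any infinite set of the forms $\ell_\lambda$ spans the complexified cotangent space. There are two cases.

- If $v\ne0$, choose $\lambda$ with $\ell_\lambda(v)\ne0$. A suitable arbitrarily small $c$ makes equation $j=s$ fail.
- If $v=0$, choose $\lambda$ such that $\ell_\lambda$ is not an eigenvector of $A$. This is possible because otherwise $A$ would be scalar, hence zero. Then $A$ does not annihilate $\ell_\lambda^{\otimes(s+1)}\otimes\beta\otimes\beta$, so a suitable small $c$ makes equation $j=s+1$ fail.

In either case the new $\mathfrak k_{s+2}$ is a proper subspace of $\mathfrak k_s$. Start with $s=r-4$ and repeat at most ten times. $\square$

## 5. Proof of Theorem A

We first encode $K$ by a generating function of two variables, following [HKLR, LR2]. We then write that function as an average of functions of one variable, in the manner of Whittaker's formula for harmonic functions. The main step is to identify the averaging variable with a high power of $\lambda$.

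By elliptic regularity, $K$ is analytic. Regard it as a holomorphic function of $x=(z,u,\bar z,\bar u)\in\mathbb C^4$. Normalize it so that
$$K=z\bar z+u\bar u+O(|x|^3),\qquad K=0\ \text{ on }\ \Sigma=\{\bar z=\bar u=0\}.$$
The operation $*$ is applied at real points and extended holomorphically.

### Step 1. Darboux coordinates

The closed form $\lambda\omega$ has rank two. Its kernel is spanned by the Mason–Newman Lax operators
$$\partial_{\bar w}+\lambda(K_{u\bar w}\partial_z-K_{z\bar w}\partial_u),\qquad w=z,u.$$
The kernel is integrable and transverse to $\Sigma$. Let $q,p$ be the first integrals equal to $z,u$ on $\Sigma$. They are holomorphic for small $x$ and for $\lambda$ near the disc $|\lambda|\le2$.

We have $dq\wedge dp=\lambda\omega$, since both sides descend to the leaf space and agree on $\Sigma$. Moreover,
$$q=z-\lambda\bar u+O(|x|^2),\qquad p=u+\lambda\bar z+O(|x|^2).$$
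Solving recursively in powers of $(\bar z,\bar u)$ shows that the terms of $q,p$ of degree $d$ in $x$ are polynomials in $\lambda$ of degree at most $d$.

Write $q=z+\lambda q_1+\cdots$ and $p=u+\lambda p_1+\cdots$. The coefficient of $\lambda$ in $dq\wedge dp=\lambda\omega$ shows that $p_1dz-q_1du-\partial K$ is closed. It contains only $dz$ and $du$, so its coefficients are independent of $\bar z,\bar u$. They vanish on $\Sigma$. Hence
$$\partial K=p_1\,dz-q_1\,du. \tag{8}$$

### Step 2. The generating function

For $\frac12\le|\lambda|\le2$, put
$$\xi=\lambda^{-1}p,\qquad\tilde q=q^*,\qquad\tilde\xi=\xi^*=-\lambda p^*.$$
Then $\omega=dq\wedge d\xi=-d\tilde q\wedge d\tilde\xi$. To first order in $x$, we have $\tilde q=\xi$ and $\tilde\xi=q$. So $q,\tilde q$ are coordinates on the leaf space, and $\xi\,dq+\tilde\xi\,d\tilde q$ is a closed form there.

Its primitive vanishing at $0$ has the form $q\tilde q+H$, where
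$$H=\sum_{a+b\ge3}H_{ab}(\lambda)q^a\tilde q^b,\qquad \xi=\tilde q+H_q,\qquad\tilde\xi=q+H_{\tilde q}. \tag{9}$$
The primitive is invariant under $*$, so $H_{ab}^*=H_{ba}$.

Each $H_{ab}$ is a Laurent polynomial, with
$$\operatorname{width}H_{ab}\le3(a+b-2). \tag{10}$$
To see this, call a power series without constant term *tame* if its terms of degree $d$ have Laurent polynomial coefficients of width at most $3(d-1)$. Tameness is preserved by composition, and by inversion of maps tangent to the identity.

On $\Sigma$ we have $z=q$ and $u=\lambda\xi$. So, as series in $(q,\xi)$, the terms of degree $d\ge2$ in $\tilde q$ and $\tilde\xi$ have width at most $d+1\le3(d-1)$. These two series are therefore tame. Inverting $(q,\xi)\mapsto(q,\tilde q)$ shows that $\xi,\tilde\xi$ are tame in $(q,\tilde q)$. This proves (10).

Let $\|\cdot\|$ be the sum of the absolute values of the Laurent coefficients. This norm is submultiplicative. By Cauchy's estimates on the annulus,
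$$\mathcal M(s)=\sum\|H_{ab}\|s^{a+b}=O(s^3)$$
converges near $0$. Fix $\rho>0$ with $\mathcal M''(\rho)\le\frac14$, so small that $K$ is holomorphic and bounded on the polydisc $\Delta\subset\mathbb C^4$ of radius $\rho/8$.

### Step 3. The approximating polynomial

Let $k=2r$. Define
$$h(s,t,\lambda)=\sum_{3\le a+b\le r}\binom{a+b}{a}^{-1}H_{ab}(\lambda)\,t^{a-b}s^{a+b},$$
$$\Phi(\eta)=\Big\langle\tfrac12\eta^2+h(\eta,\lambda^k,\lambda)\Big\rangle. \tag{11}$$
The polynomial $\Phi$ satisfies (2). It is real on $V_k$ because $k$ is even and $H_{ab}^*=H_{ba}$.

The derivative $\Phi_m$ is the coefficient of $\lambda^{-m}$ in $\eta+h_s(\eta,\lambda^k,\lambda)$. Let $Q$ be the projection onto exponents $|m|<k$. The equations defining $K_\Phi$ are
$$\eta_{-k}=z,\quad\eta_k=\bar z,\quad\Phi_{1-k}=u,\quad\Phi_{k-1}=-\bar u,\quad\Phi_m=0\ \ (|m|\le k-2).$$
They are equivalent to
$$\eta=\ell_\lambda(x)-Q\,h_s(\eta,\lambda^k,\lambda). \tag{12}$$

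For $x\in\Delta$ we have $\|\ell_\lambda(x)\|\le\rho/2$. On the ball $\|\eta\|\le\rho$ in $V_k\otimes\mathbb C$, the last term of (12) vanishes at $0$ and has Lipschitz constant at most $\mathcal M''(\rho)\le\frac14$. **This bound is independent of $r$**, since multiplication by a power of $\lambda$ is an isometry and $Q$ has norm one.

Thus (12) has a unique solution in that ball. It is holomorphic in $x\in\Delta$, and by uniqueness it lies in $V_k$ for real $x$. It is regular, because $1+Qh_{ss}$ is invertible on the range of $Q$. Consequently $K_\Phi$ is holomorphic on $\Delta$, with
$$|K_\Phi|\le\rho^2+\mathcal M(\rho). \tag{13}$$

### Step 4. Agreement of jets

By the binomial theorem, the constant term in $t$ of $h(t^{-1}q+t\tilde q,t,\lambda)$ is the truncation of $H$ at degree $r$. Only even powers of $t$ occur.

Let $\equiv$ denote equality modulo terms of degree at least $r$ in $x$. Differentiating the constant-term identity in $q$ and in $\tilde q$ gives
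$$h_s(t^{-1}q+t\tilde q,t,\lambda)\equiv tH_q+t^{-1}H_{\tilde q}+\sum_{e\text{ odd},\ |e|\ge3}t^eE_e .$$
By (10) and Step 1, the retained terms of each $E_e$ have width at most
$$3(r-2)+(r-1)<2k.$$

Now put $t=\lambda^k$. Let $\hat\eta$ be the Taylor polynomial in $x$ of degree $r-1$ of $\lambda^{-k}q+\lambda^k\tilde q$. It takes values in $V_k\otimes\mathbb C$, with $\hat\eta_{-k}=z$ and $\hat\eta_k=\bar z$. By (9),
$$\hat\eta+h_s(\hat\eta,\lambda^k,\lambda)\equiv\lambda^{k-1}p-\lambda^{1-k}p^*+E, \tag{14}$$
where every exponent in $E$ has absolute value greater than $3k-2k=k$.

Applying $Q$ to the right side of (14) gives $\lambda^{k-1}u-\lambda^{1-k}\bar u$. So $\hat\eta$ solves (12) up to $O(|x|^r)$. The contraction estimate gives $\eta\equiv\hat\eta$.

In particular $\eta_{1-k}\equiv q_1$. The coefficient of $\lambda^k$ in (14) gives $\Phi_{-k}\equiv p_1$. By (3) and (8), $\partial K_\Phi\equiv\partial K$. Both potentials are real and vanish at $0$, so
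$$K_\Phi-K=O(|x|^{r+1}). \tag{15}$$

### Step 5. Convergence and absence of Killing fields

Let $F=\Phi+\delta F$, where $\delta F$ is admissible, entire, $O(|\eta|^{r+1})$, and sufficiently small on $\|\eta\|\le2\rho$. The contraction in Step 3 persists with constant $\frac12$. The bound (13) increases by at most $1$, and (15) still holds.

Thus $K_F-K$ is bounded on $\Delta$ independently of $r$ and vanishes to order $r+1$. The Schwarz lemma gives $|K_F-K|\le C2^{-r}$ on $\frac12\Delta$. Cauchy's estimates give assertion 2 on the real ball $B$ of radius $\rho/32$.

The complex Hessian of $K_F$ has determinant $1$ and equals the identity at $0$. It is therefore positive on $B$, which is assertion 1. It remains to choose $\delta F$.

*Polynomials.* Take $\delta F$ from Lemma 3. On a connected, simply connected analytic Riemannian manifold, every Killing germ extends globally [N]. Hence assertion 3 holds. The stationary point is a nondegenerate solution of polynomial equations, so $K_F$ is real algebraic.

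*Exponential sums.* Choose an even $N>2k$ exceeding the width of the expression inside the brackets in (11), for all $\eta$. Let $\lambda_1,\dots,\lambda_N$ be the $N$th roots of unity. Then
$$\Phi=\sum_jP_j(\eta(\lambda_j)),\qquad P_j(s)=\frac1N\Big(\tfrac12s^2+h(s,\lambda_j^k,\lambda_j)\Big).$$
For $\varepsilon>0$, put
$$\phi(s)=\sum_{m=1}^r\frac{(1-e^{-s})^m}{m}=s+O(s^{r+1}),\qquad f_j(s)=P_j\big(\varepsilon^{-1}\phi(\varepsilon s)\big).$$
Each $f_j$ is a nonconstant polynomial in $e^{-\varepsilon s}$.

The finite exponential sum $F=\sum_jf_j(\eta(\lambda_j))$ is real, because its terms at $\lambda_j$ and $-\lambda_j$ are conjugate. Also $F-\Phi=O(|\eta|^{r+1})$, and $F\to\Phi$ locally uniformly as $\varepsilon\to0$. So small $\varepsilon$ gives assertions 1 and 2, and Theorem B gives assertion 3.

### Step 6. The lower bound on the level

By (2), a derivative of $F$ of order $d$ depends only on the sum of its indices. The $r$-jets of potentials of level $k$ therefore depend smoothly on at most
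$$2k+1+\sum_{d=0}^r(2kd+1)=kr^2+O(kr)$$
real parameters. Allowing holomorphic coordinate changes and pluriharmonic terms adds $O(r^2)$ parameters.

By the Cauchy–Kovalevskaya theorem, the Cauchy data for (1) on a real hyperplane can be prescribed freely near those of the flat solution. This gives $\binom{r+3}3+\binom{r+2}3\ge r^3/3$ free Taylor coefficients. If all $r$-jets are realized at levels at most $k$, Sard's theorem forces $k\ge r/3-O(1)$. $\square$

## 6. Proof of Theorem D

Now let $z,u\in\mathbb C^n$, and read $dz\wedge du$ as $\sum_i dz_i\wedge du_i$. Hyperkähler metrics are locally given by strictly plurisubharmonic potentials with $\omega^{n+1}=0$. Equivalently, the complex Hessian is a symplectic matrix [HKLR, LR2]. Normalize the given potential so that $K=|z|^2+|u|^2+O(|x|^3)$, and fix $r\ge4$.

Take $\eta=(\eta^1,\dots,\eta^n)\in\bigoplus_iV_{k_i}$ with $k_i=(2r+2)^i$. Call $F$ admissible if $\partial^2F/\partial\eta^i_a\partial\eta^j_b$ depends only on $i,j,a+b$. Perform the Legendre transform in each component.

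The proof of Lemma 1 applies with $T(\alpha\beta)$ replaced by $\sum T_{ij}(\alpha^i\beta^j)$, where $T_{ij}=T_{ji}$. It gives $\omega=\sum_id\eta^i(\lambda)\wedge\theta_i$, so $\omega^{n+1}=0$.

Start with $F=\frac12\sum_i\langle(\eta^i)^2\rangle$. Suppose inductively that
$$K-K_F=\varphi+O(|x|^{d+1}),$$
where $\varphi$ is homogeneous of degree $d$ and $3\le d\le r$. Both Hessians are symplectic, so the complex Hessian of $\varphi$ lies in $\mathfrak{sp}_{2n}(\mathbb C)$. This says that $\varphi$ is annihilated by the $2\times2$ minors of the $2\times2n$ matrix
$$\begin{pmatrix}\partial_z&\partial_u\\-\partial_{\bar u}&\partial_{\bar z}\end{pmatrix}. \tag{16}$$

We claim that $\varphi$ is a linear combination of powers $\ell^d$ with $\ell=\sum_is_i\ell^i_\lambda$. Here $\ell^i_\lambda$ is the form of §4 in the variables $z_i,u_i$, with $k=k_i$. By duality, it suffices to show that a homogeneous constant-coefficient operator $P(\partial)$ of order $d$ annihilating all these powers also annihilates $\varphi$.

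Applied to $\ell$, the matrix (16) has first row $(s_it_i^{-1},\ s_it_i\lambda^{-1})$, where $t_i=\lambda^{k_i}$. Its second row is $\lambda$ times the first. With the $t_i$ regarded as independent, the value of $P$ on this matrix is a Laurent polynomial in $\lambda,t_1,\dots,t_n$ whose exponents have absolute value at most $r$. The substitution $t_i=\lambda^{k_i}$ merges no two such monomials.

So $P$ vanishes for independent $t_i$, and hence on all matrices of rank at most one. The ideal of that variety is generated by the $2\times2$ minors. Therefore $P(\partial)\varphi=0$, proving the claim.

Since $\varphi$ is real, it is a finite sum of terms $\operatorname{Re}(c\,\ell^d)$. As in (7), adding the corresponding terms $\operatorname{Re}\big(c\,(\sum_is_i\eta^i(\lambda))^d\big)$ to $F$ removes $\varphi$. By induction we obtain a polynomial $F$ for which $K_F$ and $K$ have the same $r$-jet.

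Finally, apply the proof of Lemma 3 with $\sum_i\eta^i(\lambda)$ in place of $\eta(\lambda)$. The $4n$ exponents in $\sum_i\ell^i_\lambda$ are distinct, so the spanning property used there holds. The procedure ends after at most $\dim(\mathbb R^{4n}\oplus\mathfrak{so}_{4n})$ steps. By [N], the resulting algebraic metric has no local Killing field on a ball about $0$. $\square$
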